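\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{observ}[thr]{Observation}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}

\begin{document}

\title[Rational realizations of sign patterns below the term rank]{Rational realizations of sign patterns \\ below the term rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a real matrix of term rank $t$ and rank at most $r$. Shitov proved that the sign
pattern of $A$ is realized by a rational matrix of rank at most $\max\{r,t-2\}$. We extend this
bound to $\max\{kr,t-2k\}$ for every $k\geqslant1$, so rank $t-2\lfloor t/(r+2)\rfloor$ always
suffices. We show that, for all $r\leqslant t$, rank $t-2(t/r)^\kappa$ may be necessary, where
$\kappa$ is an absolute constant. In particular, the rational minimum rank can equal $t-2$ when
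the real one is at most $(1-c)t$ for a fixed $c>0$, and it can stay within a constant of $t$ when
the real one is an arbitrarily small fixed fraction of $t$.
\end{abstract}

\maketitle

\section{Introduction}

A real matrix need not share its sign pattern with a rational matrix of the same
rank~\cite{Berman,KR}. Shitov~\cite{Shitov}, confirming a conjecture from~\cite{LiEtAl}, showed
that it does if the rank is within two of the term rank, and that two cannot be replaced by three.
This leaves the question of how far below the term rank one can go over the rationals when the
real rank is smaller. We answer it up to a constant in the exponent, for all values of the rank
and the term rank.

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$. The \textit{sign pattern} of a real matrix records which of
its entries are positive, negative, and zero. The \textit{real} (\textit{rational})
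\textit{minimum rank} of a pattern is the least rank of a real (rational) matrix having it. The
\textit{term rank} is the least number of rows and columns that together contain every nonzero
entry. By K\"onig's theorem, it is also the largest rank of a matrix with the given pattern. The
\textit{nullity} of a matrix is its number of columns minus its rank.

\begin{thr}\cite[Theorem~3.6]{Shitov}\label{thrShitov}
A sign pattern of term rank $t$ and real minimum rank $r$ has rational minimum rank at most
$\max\{r,t-2\}$.
\end{thr}

This is stated in~\cite{Shitov} for matrices of rank at least $t-2$; a matrix of smaller rank can
be brought to rank $t-2$ by changing its entries one at a time. The version with $t$ replaced by
the number of columns was also proved by Arav et al.~\cite{Arav}. Both papers show that the bound
$t-2$ may be attained when $r=t-3$. Other patterns whose minimum rank depends on the field are
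given in~\cite{Berman,DG,Jing,KR}.

For $1\leqslant r\leqslant t$, let $\delta(r,t)$ be the largest integer $\delta$ such that every
sign pattern of term rank $t$ and real minimum rank at most $r$ has rational minimum rank at most
$t-\delta$. The results above say that $\delta(r,t)\geqslant2$ for $r\leqslant t-2$, and that
$\delta(t-3,t)=2$ for large $t$. We know of no earlier upper bound of order $o(t)$ in the case
when $t-r$ is proportional to $t$. Our main result is the following.

\begin{thr}\label{thrmain}
There is an absolute constant $\kappa$ such that
$$2\left\lfloor\frac{t}{r+2}\right\rfloor\leqslant\delta(r,t)\leqslant2\left(\frac tr\right)^{\kappa}$$
for all integers $1\leqslant r\leqslant t$.
\end{thr}

Thus $\delta(r,t)$ tends to infinity if and only if $t/r$ does, and in that case
$\delta(r,t)=(t/r)^{\Theta(1)}$. Since $\delta(r,t)$ is an integer, we also get the exact value
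$$\delta(r,t)=2\qquad\text{for}\qquad(2/3)^{1/\kappa}\,t<r\leqslant t-2.$$
We do not determine the best value of $\kappa$, and the one given by our proof is large.

The left inequality is proved in Section~3. In Section~4 we construct patterns of controlled size
with small real rank and nearly full rational rank. In Section~5 we combine many such patterns to
prove the right inequality.

\section{Proof of the bound}

Two observations will be needed.

\begin{observ}\label{obsrows}
Let $a\in\{0,1,2\}$. If a real matrix has $r+a$ rows and rank at most $r$, then some rational
matrix with the same sign pattern has rank at most $r$.
\end{observ}

\begin{proof}
The term rank is at most $r+2$, so Theorem~\ref{thrShitov} applies.
\end{proof}

\begin{observ}\label{obsdisjoint}
Let $B$ be a real matrix, let $y_1,\ldots,y_b$ be rational vectors with disjoint supports, and let
$c_i$ be a rational vector with the sign pattern of $By_i$. Then there is a rational matrix $B'$
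with the sign pattern of $B$ such that $B'y_i=c_i$ for all $i$.
\end{observ}

\begin{proof}
For each row of $B$ and each $i$, multiply the part of this row indexed by the support of $y_i$ by
a suitable positive number. This gives a real solution. The equations are linear with rational
coefficients, so the nonzero entries can be perturbed to give a rational solution.
\end{proof}

The case $k=1$ of the next statement is Theorem~\ref{thrShitov}.

\begin{thr}\label{thrbound}
Let $A$ be a real matrix of rank $r$ and term rank $t$, and let $k\geqslant1$ be an integer. Then
some rational matrix with the sign pattern of $A$ has rank at most $\max\{kr,t-2k\}$.
\end{thr}

\begin{proof}
1. Put $d=\min\{2k,t-kr\}$. We need a matrix of rank at most $t-d$, so we may assume $d>0$. After
permuting rows and columns, we have
$A=\left(\begin{smallmatrix}B&C\\D&O\end{smallmatrix}\right)$ with $B\in\R^{p\times q}$ and
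$p+q=t$. Let $N_2=\ker D\subseteq\R^q$, and let $N_1\subseteq\R^p$ consist of the vectors
orthogonal to $BN_2$ and to the columns of $C$. The codimensions $r_1,r_2$ of these subspaces
satisfy $r_1+r_2=r$, and
$$x^\top C=0,\qquad Dy=0,\qquad x^\top By=0\qquad\text{for all }x\in N_1,\ y\in N_2.$$
We use only these properties, which are symmetric under transposing $A$. Since
$(p-kr_1)+(q-kr_2)\geqslant d$, there are nonnegative integers $a\leqslant\max\{0,p-kr_1\}$ and
$b\leqslant\max\{0,q-kr_2\}$ with $a+b=d$. As $d\leqslant2k$, we may assume by symmetry that
$b\leqslant k$.

2. If $b>0$, then $q\geqslant kr_2+b\geqslant b(r_2+1)$. So in any case $N_2$ contains nonzero
vectors $y_1,\ldots,y_b$ with disjoint supports. Multiplying the columns of $A$ by positive
numbers, we make these vectors rational.

The matrix $M=(C\,|\,By_1\,|\cdots|\,By_b)$ has rank at most $r_1$. If $a>0$, write
$a=a_1+\cdots+a_k$ with $a_i\in\{0,1,2\}$, choose disjoint groups of $r_1+a_1,\ldots,r_1+a_k$ rows
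of $M$, and apply Observation~\ref{obsrows} to each group. So in any case there is a rational
matrix $M'=(C'\,|\,c_1\,|\cdots|\,c_b)$ of rank at most $p-a$ with the sign pattern of $M$.

3. Observation~\ref{obsdisjoint} gives rational matrices $B',D'$ with the sign patterns of $B,D$
such that $B'y_i=c_i$ and $D'y_i=0$. The vectors whose first $q$ coordinates form a linear
combination of the $y_i$ make up a subspace of codimension $q-b$, and on this subspace the matrix
$\left(\begin{smallmatrix}B'&C'\\D'&O\end{smallmatrix}\right)$ has the same rank as $M'$. Its
total rank is therefore at most $(q-b)+(p-a)=t-d$.
\end{proof}

For $k=\lfloor t/(r+2)\rfloor$ we have $kr\leqslant t-2k$. This proves the left inequality of
Theorem~\ref{thrmain}, the case $k=0$ being trivial.

\section{Patterns with nearly full rational rank}

Our examples depend only on the positions of zeros. By a \textit{copy} of a real matrix $A$ we
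mean a \textit{rational} matrix of the same size with zeros in exactly the same positions. We
denote by $\nu(A)$ the largest nullity of a copy of $A$. Random elements of finite sets are always
chosen uniformly.

\begin{observ}\label{obssample}
In a finite family of subspaces of a $D$-dimensional space, at most $D$ members are not contained
in the sum of the others. Hence, if $V_0,\ldots,V_l$ are independent identically distributed
random subspaces, then $V_0\not\subseteq V_1+\cdots+V_l$ with probability at most $D/(l+1)$.
\end{observ}

\begin{proof}
In each such member, choose a vector outside the sum of the others. These vectors are linearly
independent. The second claim follows by symmetry.
\end{proof}

The columns in the next lemma come from the Dowling geometry of a cyclic group~\cite{Dowling}.
Step~4 of its proof is in the spirit of the self-correction arguments of~\cite{BLR}.

\begin{lem}\label{lemratio}
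For every integer $K\geqslant2$, there are a positive integer $m\leqslant K^{O(1)}$ and a real
matrix with at most $K^{O(1)}$ columns and rank at most $2m$, all of whose copies have rank
greater than $Km$.
\end{lem}

\begin{proof}
1. Put $s=24K$, take a prime $p$ with $8s^2<p\leqslant16s^2$, and set
$$l=100sp,\qquad L=25psl,\qquad m=10^4Kp\,(l+2L+2)^2.$$
Let $\zeta\in\mathbb{C}$ be a primitive $p$th root of unity, and let $\Gamma$ be the group it
generates. The rows of our matrix are indexed by $x\in(\Gamma\cup\{0\})^m$. The columns are
indexed by the triples $(i,j,g)$ with $1\leqslant i<j\leqslant m$ and $g\in\Gamma$, and we call
$i,j$ the \textit{ends} of such a column. The entries are $\varphi(x_j-gx_i)$, where
$\varphi\colon\mathbb{C}\to\R$ is an $\R$-linear map which is nonzero on each of the finitely many
nonzero numbers $x_j-gx_i$. A row depends $\R$-linearly on $x\in\mathbb{C}^m$, so the rank is at
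most $2m$.

Suppose that some copy has rank at most $Km$. We regard its columns as rational-valued functions
$f_{ijg}$ of $x$, so that $f_{ijg}(x)=0$ if and only if $x_j=gx_i$.

2. For $X\subseteq[m]$, let $W(X)$ be the $\Q$-span of the columns with both ends in $X$. For
$i\notin X$, put $d(X,i)=\dim W(X\cup\{i\})-\dim W(X)$. Call a pair $\{i,j\}$ disjoint from $X$
\textit{bad for $X$} if some column with ends $i,j$ lies outside
$W(X\cup\{i\})+W(X\cup\{j\})$.

Let $d_h$ be the mean of $d(X,i)$ over $|X|=h$ and $i\notin X$. The sum of the $d_h$ telescopes
to $\dim W([m])\leqslant Km$, so $d_h\leqslant4K$ for some $h$ with $m/2\leqslant h<3m/4$. By
Observation~\ref{obssample}, a set $X'$ of size $h+2$ contains at most $Km$ pairs $\{i,j\}$ that
are bad for $X'\setminus\{i,j\}$. So a set of size $h$ has on average at most
$Km\binom{m}{h+2}/\binom mh\leqslant Km$ bad pairs. By Markov's inequality, we can fix $X$ of size
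$h$ which has at most $3Km$ bad pairs and for which the mean of $d(X,i)$ is at most $12K$.

At least $m/8$ indices $i\notin X$ satisfy $d(X,i)\leqslant s$, and the bad pairs form a graph of
average degree at most $48K$ on these indices. By Tur\'an's theorem, this graph has an independent
set $Y$ with
$$|Y|\geqslant\frac{m}{400K}=25p\,(l+2L+2)^2.$$

3. From now on, we restrict all functions to the points $x$ that vanish on $X$. This turns $W(X)$
into zero. For $i\in Y$, it turns $W(X\cup\{i\})$ into a space $U_i$ of dimension at most $s$, and
we have $f_{ijg}\in U_i+U_j$ for all $i<j$ in $Y$.

Let $\Omega=Y\times\Gamma$, with $\Gamma$ acting by multiplication on the second coordinate, and
write $U_u=U_i$ for $u=(i,\alpha)$. For $i<j$ in $Y$ and $g\in\Gamma$, fix a decomposition
$f_{ijg}=a-b$ with $a\in U_i$, $b\in U_j$, and put $a_{u,v}=a$, $a_{v,u}=b$ whenever
$u=(i,\alpha)$, $v=(j,g\alpha)$. If $u,v$ have the same first coordinate, put $a_{u,v}=0$. Then
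$a_{gu,gv}=a_{u,v}\in U_u$ for all $u,v,g$. For $u=(i,\alpha)$ and $v=(j,\beta)$ with $i\neq j$,
we have
\begin{equation}\label{eqzero}
a_{u,v}(x)=a_{v,u}(x)\quad\text{if and only if}\quad\alpha x_j=\beta x_i.
\end{equation}

4. We claim that there are linear functionals $T_u\colon U_u\to\Q$, for $u\in\Omega$, such that
all but a fraction $1/(8p)$ of the pairs $(u,v)\in\Omega^2$ satisfy
\begin{equation}\label{eqT}
T_u(a_{u,v})=T_v(a_{v,u})\qquad\text{and}\qquad T_u(a_{u,\zeta v})\neq T_v(a_{\zeta v,u}).
\end{equation}

Choose independent random elements $z_1,\ldots,z_l$ and $u_1,v_1,\ldots,u_L,v_L$ of $\Omega$.
Given a tuple $\lambda=(\lambda_1,\ldots,\lambda_l)$ with $\lambda_i\in U_{z_i}^*$, say that
$T\in U_u^*$ \textit{extends $\lambda$ to $u$} if $T(a_{u,z_i})=\lambda_i(a_{z_i,u})$ for all $i$.
Let $\Lambda(u,v)$ be the space of those $\lambda$ that have extensions $T$ to $u$ and $T'$ to $v$
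with $T(a_{u,v})=T'(a_{v,u})$. Put $\Lambda=\bigcap_{i=1}^L\Lambda(u_i,v_i)$. Call $(u,v)$
\textit{typical} if
\begin{itemize}
\item[(a)] the elements $u,v$ and all the $z_i,u_i,v_i$ have distinct first coordinates;
\item[(b)] $\Lambda\subseteq\Lambda(u,v)$;
\item[(c)] $a_{u,v}$ and $a_{u,\zeta v}$ lie in the span of the $a_{u,z_i}$, while $a_{v,u}$ and
$a_{\zeta v,u}=a_{v,\zeta^{-1}u}$ lie in the span of the $a_{v,z_i}$.
\end{itemize}
If $u,v$ are random as well, then (a) fails with probability at most $(l+2L+2)^2/|Y|$.
Observation~\ref{obssample}, applied with the $z_i$ fixed to the annihilators of $\Lambda(u,v)$
and the $\Lambda(u_i,v_i)$, shows that (b) fails with probability at most $sl/L$. Applied with $u$
or $v$ fixed, it shows that (c) fails with probability at most $4s/l$. Each of the three bounds is
at most $1/(25p)$. So we can fix the $z_i,u_i,v_i$ in such a way that all but a fraction $1/(8p)$
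of the pairs are typical.

For $\lambda\in\Lambda$, let $T_u$ be any extension of $\lambda$ to $u$, or zero if there is none.
Consider a typical pair $(u,v)$. By (b), extensions to $u$ and $v$ exist. By (c), the four values
in~\eqref{eqT} do not depend on the choice of extensions and are linear functions of $\lambda$.
So the equality in~\eqref{eqT} holds by (b), and the difference of the two sides of the inequality
is a linear form on $\Lambda$.

This form is not zero. Indeed, (a) allows us to define a point $x$ by putting $x_i=\alpha$ for
every element $(i,\alpha)$ listed in (a), and $x_i=0$ elsewhere. By~\eqref{eqzero}, evaluation at
$x$ gives a tuple $\lambda\in\Lambda$ together with its extensions to $u$ and $v$, and
$a_{u,\zeta v}(x)\neq a_{\zeta v,u}(x)$. Since $\Q$ is infinite, some $\lambda\in\Lambda$ makes
the forms of all typical pairs nonzero at once. This proves the claim.

5. Define $\Q$-linear maps $P_u\colon U_u\to\Q(\zeta)$ and numbers $y_{u,v}$ by
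$$P_u(a)=\sum_{g\in\Gamma}T_{gu}(a)\,g^{-1},\qquad y_{u,v}=P_u(a_{u,v}).$$
Then $y_{gu,gv}=g\,y_{u,v}$. Call $(u,v)$ \textit{good} if~\eqref{eqT} holds for the $p$ pairs
$(gu,gv)$ and for the pair $(v,\zeta^{-1}u)$. At least three quarters of all pairs are good. For a
good pair we have $y_{u,v}=y_{v,u}$, and also
$$T_u(a_{u,v})=T_v(a_{v,u})\neq T_{\zeta^{-1}u}(a_{u,v}).$$
In a rational linear relation among the elements of $\Gamma$ all coefficients are equal, so
$y_{u,v}\neq0$.

Put $y'_{u,v}=y_{u,v}$ for good pairs and $y'_{u,v}=0$ otherwise, so that
$y'_{u,v}\in P_u(U_u)\cap P_v(U_v)$. Choose independent random $w_1,\ldots,w_{4s}\in\Omega$, and
let $Z$ be the sum of the spaces $P_{w_i}(U_{w_i})$. Then $\dim_\Q Z\leqslant4s^2$, and $Z$
contains every $y'_{u,w_i}$. Observation~\ref{obssample}, applied in $P_u(U_u)$, shows that
$y'_{u,v}\notin Z$ with probability less than $1/4$ for random $u,v$. So we can fix $Z$ such that
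$0\neq y_{u,v}\in Z$ for at least half of all pairs. Some orbit $\{(gu,gv):g\in\Gamma\}$ contains
$(p+1)/2$ of these pairs. The corresponding numbers $g\,y_{u,v}$ are linearly independent over
$\Q$, whence $(p+1)/2\leqslant4s^2$. This contradicts the choice of $p$.
\end{proof}

Next we make the rational rank close to the number of columns. Step~3 below adapts the scaling
method developed for design matrices in~\cite{BDWY,DSW}; see also~\cite{DGOS}.

\begin{lem}\label{lemfull}
There is a positive integer $\gamma$ with the following property. For every integer
$k\geqslant2$, there is a real matrix $G$ with $N$ columns, where $k\leqslant N\leqslant k^\gamma$,
such that both the rank of $G$ and $\nu(G)$ are at most $N/k$.
\end{lem}

\begin{proof}
1. Let $S$ be the matrix from Lemma~\ref{lemratio} for $K=64k^3$, and let $n$ be its number of
columns. Take the least prime $q>4kn(n+64mk^2)$ and put $N=q^2$, so that
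$k\leqslant N\leqslant k^{O(1)}$. In the affine plane $\F_q^2$, choose
$d=\lfloor q/(2mk)\rfloor\geqslant q/(4mk)$ parallel classes. We consider only the $dq$ lines of
these classes. For each line $e$, colour its points at random by $\chi_e\colon e\to[n]$, all
choices being independent.

Let $Z$ be a set of at least $N/(2k)$ points. In each class, at least $q/(4k)$ lines contain at
least $q/(4k)$ points of $Z$. For such a line $e$, the probability that $\chi_e$ misses a colour on
$e\cap Z$ is at most $n\exp(-q/(4kn))\leqslant\exp(-64mk^2)$. Since
$dq/(8k)\geqslant N/(32mk^2)$, the probability that this happens for at least $dq/(8k)$ such lines
is at most $2^N\exp(-2N)<2^{-N}$. So we can fix the colourings with the following property: for
every set $Z$ of at least $N/(2k)$ points, more than $N/(32mk^2)$ lines $e$ have all $n$ colours
on $e\cap Z$.

The columns of $G$ are indexed by the points of the plane. Each line $e$ contributes a block of
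rows, in which the column of $a\in e$ is the $\chi_e(a)$th column of $S$ and the other columns are
zero. The rank of $G$ is at most $2mdq\leqslant N/k$.

2. Let $G'$ be a copy of $G$. We go through the lines and assign to some of them a set
$B_e\subseteq e$. At any moment, let $z_a$ be the number of sets chosen so far that contain $a$,
and let $Z=\{a:z_a<2k\}$. We skip the line $e$ unless all colours occur on $e\cap Z$. If they do,
then the block of $e$ in $G'$ contains a copy of $S$ in the columns $e\cap Z$. We then choose a
matrix $H_e$ consisting of $Km$ rows of this block, and a set $B_e\subseteq e\cap Z$ of $Km$
columns on which $H_e$ is nonsingular.

We always have $z_a\leqslant2k$, and $Z$ only decreases. At the end $|Z|<N/(2k)$. Indeed,
otherwise more than $N/(32mk^2)$ lines were used, which gives $\sum z_a>2kN$.

3. For $y\in\R^N$, let $\Delta$ be the diagonal matrix with entries $\exp(y_a)$. With $e$ running
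over the lines that were used, put
$$F(y)=\sum_e\log\det(H_e\Delta H_e^\top)-\sum_az_ay_a.$$
By the Cauchy--Binet formula, $\det(H_e\Delta H_e^\top)$ is at least a positive constant times
$\exp(\sum_{a\in B_e}y_a)$. Thus the smooth function $F$ is bounded below, and so its gradient
tends to zero along some sequence of points $y$.

Let $\Pi_e$ be the orthogonal projection onto the row space of $H_e\Delta^{1/2}$, and let
$M=\sum_e\Pi_e$. The rank of $M$ does not exceed that of $G'$, and differentiation gives
$\partial F/\partial y_a=M_{aa}-z_a$. The matrix $\Pi_e$ is supported on $e\times e$, and the
squares of its entries sum to $Km=|B_e|$. Two points lie on at most one line, so the squares of
the off-diagonal entries of $M$ sum to at most $\sum|B_e|\leqslant2kN$. Passing to a limit along a
subsequence, we keep both bounds and obtain $M_{aa}=z_a$.

The principal submatrix of $M$ on the points outside $Z$ is now $2kI+E$, where $E$ is symmetric
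and $\operatorname{tr}E^2\leqslant2kN$. The multiplicity of $-2k$ as an eigenvalue of $E$ is
therefore at most $N/(2k)$. Hence $G'$ has rank at least $N-|Z|-N/(2k)\geqslant N-N/k$.
\end{proof}

\section{Optimality of the bound}

It remains to make $\nu$ independent of the number of columns. As in Tanner's construction of
codes~\cite{Tanner}, we place a small matrix on many sets of coordinates. To \textit{impose} a
matrix $G$ on a tuple of distinct columns means to append the rows of $G$, written in these columns
and completed by zeros. This increases the rank by at most the rank of $G$.

Let $A$ have $n$ columns. A \textit{$j$-solution} of $A$ is a family $w_1,\ldots,w_n$ spanning
$\Q^j$ such that, for some copy $A'$ of $A$, we have $\sum_aA'_{ia}w_a=0$ for all $i$. A
$j$-solution exists if and only if $j\leqslant\nu(A)$. If $G$ is imposed on a tuple of columns,
then the corresponding vectors of any solution have rank at most $\nu(G)$.

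\begin{observ}\label{obsbases}
For $1\leqslant a\leqslant n$, there is a real matrix $V_{n,a}$ with $n$ columns and rank at most
$a$ whose every $j$-solution contains more than $a/j$ disjoint bases of $\Q^j$.
\end{observ}

\begin{proof}
For every $I\subseteq[n]$ of size $a-1$, take the row of values of the polynomial
$\prod_{i\in I}(x-i)$ at $x=1,\ldots,n$. Each nonempty set of at most $a$ columns meets the support
of some row in exactly one position. So a nonzero vector in the kernel of a copy has more than $a$
nonzero entries. This means that a solution still spans $\Q^j$ after any $a$ vectors are removed,
and the bases can be chosen greedily.
\end{proof}

To count solutions, we reduce them modulo two. The next lemma is an elementary form of Langton's
semistable reduction argument~\cite{Langton}.

\begin{lem}\label{lemreduce}
Assume that $w_1,\ldots,w_n\in\Q^j$ contain $b$ disjoint bases. Then there are
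$\bar w_1,\ldots,\bar w_n\in\F_2^j$ such that
\begin{itemize}
\item[(1)] each subfamily of $\bar w$ has rank at most that of the corresponding subfamily of $w$;
\item[(2)] for each $d$-dimensional subspace of $\F_2^j$, there are at least $b(j-d)$ indices $a$
with $\bar w_a$ outside this subspace.
\end{itemize}
\end{lem}

\begin{proof}
Put $\bar w_a=0$ outside the $b$ bases, and consider the remaining $bj$ vectors. We can make them
integral by applying an invertible rational linear map and multiplying each of them by a nonzero
rational number. Do this so that the product of the absolute values of the determinants of the $b$
bases, a positive integer, is as small as possible. Let $\bar w_a$ be the reductions modulo two.
Then (1) is clear.

Suppose a $d$-dimensional subspace contains $c$ of the $bj$ reductions. After integer elementary
transformations, we may assume that it is spanned by the first $d$ coordinate vectors. Double the
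first $d$ coordinates of all the vectors, and then divide those $c$ vectors by two. All vectors
remain integral, and the product is multiplied by $2^{bd-c}$. Hence $c\leqslant bd$.
\end{proof}

We first treat the range in which $r/t$ is close to one. We use the fact, due to
MacLane~\cite{MacLane}, that some finite family spanning $\R^3$ defines a matroid which is not
representable over $\Q$. The matrix $G$ below is the one underlying the example
in~\cite[Section~4]{Shitov}.

\begin{lem}\label{lemtwo}
There is a constant $c_1\geqslant1$ such that, for every integer $d\geqslant1$, some real matrix
$A$ with at most $c_1d$ columns has nullity at least $d$ and satisfies $\nu(A)\leqslant2$.
\end{lem}

\begin{proof}
1. Fix such a family $v_1,\ldots,v_g$, with $v_1,v_2,v_3$ a basis. Let $G$ have one row for each
minimal dependent subfamily, containing the coefficients of the dependence. The rank of $G$ is
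$g-3$. Suppose rational vectors $w_1,\ldots,w_g$ satisfy the relations given by a copy of $G$.
Whenever $v_i$ lies in the span of a subfamily of $v$, the vector $w_i$ lies in the span of the
corresponding subfamily of $w$. In particular, $w_1,w_2,w_3$ span all the $w_i$. If these three
vectors were independent, then a triple would be a basis for $w$ exactly when it is a basis for
$v$, contrary to the choice of $v$. So they are dependent.

2. Put $n=6d$, and choose $100n$ independent random ordered triples of distinct elements of $[n]$.
If a family in $(\F_2^3)^n$ has at least $n^3/36$ linearly independent ordered triples, then none
of them is chosen with probability at most $\exp(-100n/36)<8^{-n}$. So we can fix the triples in
such a way that every such family is independent on one of them.

Start with $V_{n,3d}$. For each chosen triple, add $g-3$ new zero columns, and impose $G$ on the
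triple followed by the new columns. The resulting matrix $A$ has $O(d)$ columns and nullity at
least $3d$.

Suppose $A$ has a $3$-solution $w$. By Step~1, the vectors $w_1,\ldots,w_n$ span $\Q^3$ and are
dependent on every chosen triple. By Observation~\ref{obsbases}, they contain $d$ disjoint bases.
The family $\bar w$ from Lemma~\ref{lemreduce} is dependent on every chosen triple as well, but it
has at least $3d\cdot2d\cdot d=n^3/36$ independent ordered triples. This is a contradiction.
\end{proof}

When $r/t$ is small, there are too many binary families for such a union bound. We therefore use
Lemma~\ref{lemfull} twice: once to reduce the number of families, and once to exclude the rest.

\begin{lem}\label{lembounded}
There are positive integers $k_0,c_2$ such that, for all integers $k\geqslant k_0$ and
$n\geqslant1$, some real matrix $A$ with $n$ columns has rank at most $2n/k$ and satisfies
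$\nu(A)\leqslant k^{c_2}$.
\end{lem}

\begin{proof}
1. Put $h=4\gamma^2$ and $c_2=2+4\gamma h$, and assume that $k$ is large in terms of $h$. Apply
Lemma~\ref{lemfull} with parameter $k^4$ to get a matrix $G_1$ with $N$ columns, and then with
parameter $N^2$ to get a matrix $G_2$ with $j$ columns. We have
$$k^4\leqslant N\leqslant k^{4\gamma},\qquad N^2\leqslant j\leqslant k^{2h}\leqslant N^h.$$
If $n\leqslant k^2N^h$, then the zero matrix will do, so we assume $n>k^2N^h$.

Start with $V_{n,\lfloor n/k\rfloor}$. Split the columns into grids $[N]^h$, leaving fewer than
$N^h$ columns unused. By a \textit{line} we now mean a set of $N$ points of a grid that differ in
one coordinate only. Impose $G_1$ on every line.

2. Consider a family $u\in(\F_2^j)^n$. Say that a set $E\subseteq[n]$ is \textit{generated} by
$E_0\subseteq E$ if $E$ can be ordered, starting with $E_0$, so that each $u_a$ with
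$a\in E\setminus E_0$ is the sum of the vectors at some earlier points of a single line through
$a$. Call $u$ \textit{simple} if it vanishes outside a set generated by at most $n/j$ points.

To describe a simple family, it suffices to say for each point whether it is outside $E$, or in
$E_0$, or given by one of the at most $h2^N$ possible sums, and to list the vectors at $E_0$. So
the number of simple families is at most
$$(2+h2^N)^n\,2^n\leqslant\exp(Nn).$$

3. Call $u$ \textit{spread} if, for each subspace of dimension at most $j/4$, at least $n/(2k)$ of
the $u_a$ lie outside it. Put $D=\lfloor j/N^2\rfloor$. If a spread family has rank at most $D$ on
a $j$-tuple of distinct indices, then some $D$ vectors of the tuple span the others. For a random
tuple, this has probability at most
$$\binom jD\left(1-\frac1{2k}\right)^{j-D}\leqslant\exp\left(\frac{2j}N-\frac{3j}{8k}\right)
\leqslant\exp\left(-\frac j{4k}\right),$$
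where we used $\binom jD\leqslant(eN^2)^{j/N^2}\leqslant\exp(2j/N)$. Choose
$R=\lceil5kNn/j\rceil$ such tuples independently. Since $Rj/(4k)>Nn$, we can fix them so that
every simple spread family has rank greater than $D$ on one of them. Impose $G_2$ on each of the
$R$ tuples. The resulting matrix $A$ has rank at most
$$\frac nk+\frac{hn}{k^4}+\frac{Rj}{N^2}\leqslant\frac nk+\frac{hn}{k^4}+\frac{5n}{k^3}+\frac n{k^2}
\leqslant\frac{2n}k.$$

4. Since $j\leqslant k^{c_2}$, it suffices to show that $A$ has no $j$-solution. Suppose it has
one. By Observation~\ref{obsbases}, the solution contains $b$ disjoint bases with $bj>n/k$. So
Lemma~\ref{lemreduce} gives a family $\bar w\in(\F_2^j)^n$ with at least $3n/(4k)$ members outside
each subspace of dimension at most $j/4$. This family has rank at most $N/k^4$ on every line and
at most $D$ on every chosen tuple.

Put $l=\lfloor N/k^2\rfloor$. We claim that, for the family $\bar w$, every subgrid $[N]^i$
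obtained by fixing the last $h-i$ coordinates has a subset which is generated by at most $l^i$
points and omits at most a fraction $i/k^2$ of the subgrid. This is clear for $i=0$. For $i>0$,
take such a subset in each of the $N$ slices $[N]^{i-1}$, and let $E$ be the union of these
subsets. Choose $l$ slices independently at random. Keep a point $a\in E$ if $\bar w_a$ lies in
the span of the vectors at those points of $E$ where the line through $a$ in the $i$th direction
meets the chosen slices. All points of $E$ in the chosen slices are kept, so the kept set is
generated by at most $l\cdot l^{i-1}$ points. Apply Observation~\ref{obssample} on each line in
the $i$th direction, replacing the vectors outside $E$ by zero. It shows that the expected fraction
of the subgrid that we discard is at most $N/(k^4(l+1))\leqslant1/k^2$. The claim follows.

5. Take the subset from Step~4 in each grid, and let $u$ agree with $\bar w$ on these subsets and
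vanish elsewhere. Since $l^h\leqslant N^h/k^{2h}\leqslant N^h/j$, the family $u$ is simple. It
differs from $\bar w$ in at most $hn/k^2+N^h\leqslant n/(4k)$ positions, so it is spread. But it
has rank at most $D$ on every chosen tuple, which contradicts Step~3.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thrmain}]
Only the right inequality remains. It holds for $r=t$ by the example of the identity matrix, and
for $r=1$ if $\kappa\geqslant1$. Let $2\leqslant r<t$. It suffices to find a real matrix $A$ with
$t$ columns, rank at most $r-1$, and $\nu(A)\leqslant2(t/r)^\kappa$. Indeed, appending $t$ rows of
ones gives a matrix of term rank $t$ and rank at most $r$ whose copies have rank at least
$t-\nu(A)$.

If $t-r\leqslant t/(2c_1)$, apply Lemma~\ref{lemtwo} with $d=t-r+1\leqslant t/c_1$, and take the
direct sum with an identity matrix to get exactly $t$ columns. The rank is then at most $r-1$, and
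$\nu(A)\leqslant2$.

Otherwise, apply Lemma~\ref{lembounded} with $n=t$ and $k=\max\{k_0,\lceil4t/r\rceil\}$. The rank
is at most $r/2\leqslant r-1$, and $\nu(A)\leqslant(5k_0t/r)^{c_2}$. In this case $t/r$ exceeds the
constant $2c_1/(2c_1-1)>1$, so $\nu(A)\leqslant(t/r)^\kappa$ for a sufficiently large absolute
constant $\kappa$.
\end{proof}

Finally, we show that the right-hand side in Theorem~\ref{thrmain} cannot be replaced by $O(t/r)$.
The perturbation used here is that of~\cite[Section~3]{Jing}.

\begin{observ}
For every fixed $r$, we have $\delta(r,t)\geqslant t/4$ if $t$ is large enough.
\end{observ}

\begin{proof}
In the block form from the proof of Theorem~\ref{thrbound}, we may assume $q\geqslant t/2$. By
Ramsey's theorem, all but $O_r(1)$ columns of $D$ can be split into groups of size $4r$ such that,
within each group, the rank of a set of columns depends only on its size. A nonzero group, of rank
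$\rho\leqslant r$, can be written as $UV$, where $V$ has $\rho$ rows and any $\rho$ columns of $V$
are independent. A nonzero row of $UV$ has fewer than $\rho$ zeros, and these impose independent
conditions on the corresponding row of $U$. So we can perturb $V$, and then the rows of $U$, to
rational values without changing the sign pattern of $UV$. The rational minimum rank of the whole
pattern is thus at most $p+q/4+O_r(1)\leqslant5t/8+O_r(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arav} M. Arav, F. J. Hall, Z. Li, H. van der Holst, J. Sinkovic, L. Zhang,
Minimum ranks of sign patterns via sign vectors and duality, arXiv:1312.6048.

\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson, A. Yehudayoff,
Rank bounds for design matrices with applications to combinatorial geometry and locally correctable
codes, arXiv:1009.4375.

\bibitem{Berman} A. Berman, S. Friedland, L. Hogben, U. G. Rothblum, B. Shader,
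Minimum rank of matrices described by a graph or pattern over the rational, real and complex
numbers, \textit{Electron. J. Combin.} 15 (2008), R25.

\bibitem{BLR} M. Blum, M. Luby, R. Rubinfeld,
Self-testing/correcting with applications to numerical problems,
\textit{J. Comput. System Sci.} 47 (1993), 549--595.

\bibitem{DG} L. Deaett, K. Grace,
Matroid adjoints and the minimum rank of zero-nonzero matrix patterns, arXiv:2511.02935.

\bibitem{Dowling} T. A. Dowling,
A class of geometric lattices based on finite groups,
\textit{J. Combin. Theory Ser. B} 14 (1973), 61--86.

\bibitem{DGOS} Z. Dvir, A. Garg, R. Oliveira, J. Solymosi,
Rank bounds for design matrices with block entries and geometric applications, arXiv:1610.08923.

\bibitem{DSW} Z. Dvir, S. Saraf, A. Wigderson,
Improved rank bounds for design matrices and a new proof of Kelly's theorem, arXiv:1211.0330.

\bibitem{Jing} G. Jing, W. Gao, Y. Gao, F. Gong, Z. Li, Y. Shao, L. Zhang,
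Sign patterns with minimum rank 3 and point-line configurations, arXiv:1312.6162.

\bibitem{KR} S. Kopparty, K. P. S. Bhaskara Rao,
The minimum rank problem: a counterexample, arXiv:0708.1707.

\bibitem{Langton} S. G. Langton,
Valuative criteria for families of vector bundles on algebraic varieties,
\textit{Ann. of Math.} 101 (1975), 88--110.

\bibitem{LiEtAl} Z. Li, Y. Gao, M. Arav, F. Gong, W. Gao, F. J. Hall, H. van der Holst,
Sign patterns with minimum rank 2 and upper bounds on minimum ranks,
\textit{Linear Multilinear Algebra} 61 (2013), 895--908.

\bibitem{MacLane} S. MacLane,
Some interpretations of abstract linear dependence in terms of projective geometry,
\textit{Amer. J. Math.} 58 (1936), 236--240.

\bibitem{Shitov} Y. Shitov,
Sign patterns of rational matrices with large rank, arXiv:1312.5369.

\bibitem{Tanner} R. M. Tanner,
A recursive approach to low complexity codes,
\textit{IEEE Trans. Inform. Theory} 27 (1981), 533--547.

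\end{thebibliography}

\end{document}
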